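\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{The cofiber of $\tau$ by exchanging two totalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $\C$-motivic Adams spectral sequence for the
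cofiber of $\tau$ is the algebraic Novikov spectral sequence at the prime $2$.
This theorem of Gheorghe, Wang, and Xu is the theoretical step in the
streamlined proof of the main theorem of Isaksen's \emph{Stable stems}.
It contains Isaksen's identification of $\pi_{*,*}(C\tau)$ with the
Adams--Novikov $E_2$-page.  We use neither a ring structure on $C\tau$ nor the
motivic Adams--Novikov spectral sequence.

This is only a partial simplification of Isaksen's main theorem.  We do not
reprove the stem-by-stem calculation through the 59-stem.
\end{abstract}

\maketitle

\section{Introduction}

The hard part of computing stable stems with the Adams spectral sequence is
finding the differentials.  The main theorem of \emph{Stable stems}
\cite[Section 3.2]{Isa} determines the $E_\infty$-page of the $2$-primary
$\C$-motivic Adams spectral sequence through the 59-stem.  Its proof treats
the differentials one at a time.  The other principal result of that work is
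structural: the homotopy groups of the cofiber $C\tau$ of $\tau$ form the
classical Adams--Novikov $E_2$-page \cite[Proposition 6.2.5]{Isa}.

\subsection{The computational program}
\label{subsctn:program}

The shortest proof of the main theorem that we know is due to Isaksen, Wang,
and Xu \cite{IWX}.  It has three steps.
\begin{enumerate}
\item[(A)] Compute the motivic Adams $E_2$-page and the algebraic Novikov
spectral sequence by machine.
\item[(B)] Identify the algebraic Novikov spectral sequence with the motivic
Adams spectral sequence for $C\tau$ \cite{GWX}.
\item[(C)] Carry differentials from $C\tau$ to the sphere, and settle the
remaining ones individually.
\end{enumerate}
The purpose of this note is to replace step (B) with a direct argument, which
also proves Isaksen's structural result in full.
\emph{We do not redo steps \textup{(A)} and \textup{(C)}, so this note is not
a self-contained proof of the calculation through the 59-stem.}
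Remark \ref{rem:remaining} describes what is left.  The two theorems below are
proved completely, in all stems, from the background facts in
Section \ref{sctn:background}.

The algebraic Novikov spectral sequence comes from filtering the cobar complex
of $BP_*BP$ by powers of $I=(2,v_1,v_2,\ldots)$.  We number its pages so that
$E_2$ is the cohomology of the associated graded complex.  Thus $d_r$ raises
the $I$-adic filtration by $r-1$.  Let $j\colon S^{0,0}\to C\tau$ be the
inclusion of the bottom cell.

\begin{thm}
\label{thm:main}
\mbox{}
\begin{enumerate}
\item There is an isomorphism
\[
\Phi\colon \pi_{s,w}(C\tau)\longrightarrow
\Ext^{2w-s,\,2w}_{BP_*BP}(BP_*,BP_*)\otimes\Z_2.
\]
\item From $E_2$ onward, the motivic Adams spectral sequence for $C\tau$ is
isomorphic to the algebraic Novikov spectral sequence, compatibly with $\Phi$.
Stem $s$, Adams filtration $f$, and weight $w$ correspond to cohomological
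degree $2w-s$, internal degree $2w$, and $I$-adic filtration $s+f-2w$.
\item The isomorphism of $E_2$-pages preserves products.  Also,
$\Phi(\alpha y)=\Phi(j\alpha)\Phi(y)$ for $\alpha$ in $\pi_{*,*}(S^{0,0})$ and
$y$ in $\pi_{*,*}(C\tau)$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:Bockstein}
The isomorphism $\Phi$ identifies the $\tau$-Bockstein spectral sequence for
$\pi_{*,*}(S^{0,0})$ with the classical Adams--Novikov spectral sequence.  The
Bockstein $d_r$ corresponds to the Adams--Novikov $d_{2r+1}$.
\end{thm}

The idea is to resolve $C\tau$ by motivic cohomology and by algebraic
cobordism at the same time.  If we totalize in the cobordism direction first,
we get back the Adams resolution of $C\tau$.  If we totalize in the cohomology
direction first, then in each weight we get spectra with a single homotopy
group.  These groups form the cobar complex for $MU$.

\subsection{Relationship to earlier work}

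The statements above are known.  Only the proof is offered as new.

Isaksen deduces Theorem \ref{thm:main}(1) from the computation of the motivic
Adams--Novikov $E_2$-page by Hu, Kriz, and Ormsby \cite{HKOa}.  He also
observed Theorem \ref{thm:Bockstein} \cite[Chapter 6]{Isa}.
Theorem \ref{thm:main}(2) is due to Gheorghe, Wang, and Xu \cite{GWX}.  They
start from Gheorghe's $E_\infty$-structure on $C\tau$ \cite{Ghe}, build a
$t$-structure on a category of $C\tau$-modules, and identify that category
with a derived category of comodules.  The comparison of spectral sequences
follows from this equivalence.  Pstr\k{a}gowski \cite{Pst} and Bachmann, Kong,
Wang, and Xu \cite{BKWX} give other categorical treatments, and the latter
includes multiplicative structure.  Those equivalences say much more than
Theorem \ref{thm:main}, but step (B) does not need them.  Our argument uses
none of these results.

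Our ingredients have the following sources.  Smashing the Adams and
Adams--Novikov resolutions together is Miller's method for comparing $d_2$
differentials \cite{Mil}, following Novikov.  Andrews and Miller apply it
motivically \cite{AM}.  Totalized Whitehead towers are Deligne's d\'ecalage,
in the cosimplicial form found in \cite{Ant} and \cite[Section 6]{Lev}.
Gheorghe, Isaksen, Krause, and Ricka \cite{GIKR} apply that construction to
$MU$, and our formula \eqref{eq:sphere} is their model of the motivic sphere.
Lemma \ref{lem:MGL} is Milnor's calculation for $MU$, adapted as in \cite{DI}
and \cite{HKOa}.  Baer, Johnson, and Marek \cite{BJM} compare cobar
resolutions in synthetic spectra to prove an analogue of
Theorem \ref{thm:main}(2) with the two homology theories interchanged.
We do not know a written account of the argument below, although experts may
be aware of it.

\subsection{Outline}

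Section \ref{sctn:background} lists the facts that we assume.
Sections \ref{sctn:Ctau} and \ref{sctn:ANSS} prove the two theorems.
Section \ref{sctn:diff} draws some consequences for the sphere.  Two formal
lemmas about cosimplicial objects are proved in Section \ref{sctn:lemmas}.

\subsection{Notation}

We work in the stable $\infty$-categories of $2$-complete spectra and
$2$-complete $\C$-motivic spectra.  Smash products are completed.
\begin{enumerate}
\item $H$ is the mod $2$ Eilenberg--Mac Lane spectrum, motivic or classical
according to context.
\item $X^k$ is the $k$-fold smash power of $X$.
\item $E_r^{s,f,w}(X)$ is the motivic Adams spectral sequence in stem $s$,
filtration $f$, and weight $w$.  For classical $X$, ignore the weight.
\item The Chow degree of the bidegree $(t,w)$ is $t-2w$.  The Chow degree of
$E_r^{s,f,w}$ is $s+f-2w$.
\item $Y_{\geq n}$ and $Y_{\leq n}$ are the truncations of a spectrum $Y$,
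applied termwise to diagrams.
\item A spectrum is discrete if its homotopy is concentrated in degree $0$.
We identify diagrams of discrete spectra with diagrams of abelian groups.
For a cosimplicial abelian group $D$, we have $\pi_c\Tot D=H^{-c}(D)$.
\end{enumerate}

\section{Background}
\label{sctn:background}

Betti realization $\Real$ is exact and symmetric monoidal.  It takes $S^{t,w}$
to $S^t$, and it takes the commutative ring spectra $H$ and $MGL$ to $H$ and
$MU$.  The Adams spectral sequence for $X$ is the Bousfield--Kan spectral
sequence of $H^{\bullet+1}\wedge X$.  We assume the following standard facts.

\begin{enumerate}
\item[(F1)] \cite{Voea,Voeb,Voec,DI}
The ring $\pi_{*,*}H$ is $\M_2=\F_2[\tau]$, with $\tau$ in degree $(0,-1)$.
The Hopf algebra $A=\pi_{*,*}(H\wedge H)$ is
\[
\M_2[\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots]/(\tau_i^2=\tau\xi_{i+1}),
\]
with Milnor's coproduct.  Here $\tau_i$ has degree $(2^{i+1}-1,2^i-1)$, and
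$\xi_i$ has degree $(2^{i+1}-2,2^i-1)$.  The cosimplicial group
$\pi_{*,*}(H^{\bullet+1}\wedge X)$ is the cobar construction on the
$A$-comodule $H_{*,*}X$.  Realization identifies $A/(\tau-1)$ with the
classical dual Steenrod algebra $A_{\cl}$.

\item[(F2)] \cite[Section 6]{Hoy}
There is a unital Thom class $MGL\to H$.  The Thom isomorphism gives
$H_{*,*}MGL=\M_2[x_1,x_2,\ldots]$, with $x_i$ in degree $(2i,i)$.  The $x_i$
come from projective spaces and realize to the usual generators of $H_*MU$.

\item[(F3)] \cite{HKOa,HKOb}
The map $S^{0,0}\to\Tot H^{\bullet+1}$ is an isomorphism on $\pi_{*,*}$, and
$\tau$ lifts to a map $S^{0,-1}\to S^{0,0}$.

\item[(F4)] \cite[Sections 2.2, 3.1, 4.1]{Rav}
The classical Adams spectral sequence converges for $2$-complete connective
spectra of finite type.  The coaction on $H_*MU$ factors through the Hopf
subalgebra of squares in $A_{\cl}$, and $H_*MU$ is cofree over that
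subalgebra.  There are maps $MU\to BP\to MU$ of homotopy commutative ring
spectra.  The Adams filtration of $\pi_*(BP^{b+1})$ is the $I$-adic
filtration.
\end{enumerate}

The realization of the map $\tau$ is a $2$-adic unit, since it is nonzero in
homology.  We rescale so that $\Real\tau=1$.  This does not change $C\tau$.
By exactness, the convergence statement in (F3) also holds for $C\tau$.

The homology of $C\tau$ is $\M_2/\tau$.  Therefore
$E_2(C\tau)=\Ext_{A/\tau}(\F_2,\F_2)$.  This is the ring structure meant in
Theorem \ref{thm:main}(3).

\section{The cofiber of $\tau$}
\label{sctn:Ctau}

\subsection{The Adams tower, indexed by Chow degree}

For a motivic spectrum $X$, let $\Gamma_wX$ be the mapping spectrum
$\map(S^{2w,w},X)$, so that $\pi_c\Gamma_wX=\pi_{2w+c,w}X$.  For a classical
spectrum $X$, let $\Gamma_wX=\Sigma^{-2w}X$.

\begin{defn}
In either setting, put
\[
F^n_wX=\Tot\Big(\big(\Gamma_w(H^{\bullet+1}\wedge X)\big)_{\geq n}\Big),
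\qquad G^n_wX=F^n_wX/F^{n+1}_wX.
\]
\end{defn}

Realization gives natural maps $F^n_wX\to F^n_w(\Real X)$.  Since $\Tot$
commutes with limits and cofibers, we have
\begin{equation}
\label{eq:layers}
\lim_nF^n_wX=0,\qquad
G^n_wX=\Sigma^n\Tot\pi_n\Gamma_w(H^{\bullet+1}\wedge X).
\end{equation}
In particular,
\begin{equation}
\label{eq:E2}
\pi_cG^n_wX=E_2^{2w+c,\,n-c,\,w}(X).
\end{equation}
By Lemma \ref{lem:decalage}, the spectral sequence of the tower $F^*_wX$ is
the Adams spectral sequence in weight $w$, starting from $E_2$.  The same
lemma says that the image of $\pi_cF^n_wX$ in the abutment consists of the
elements of Adams filtration at least $n-c$.

The elements $\tau$, $\tau_i$, and $\xi_i$ have Chow degrees $2$, $1$, and
$0$.  So $\Gamma_w(H^{\bullet+1}\wedge X)$ is termwise connective when $X$ is
$S^{0,0}$ or $C\tau$, and (F3) gives
\begin{equation}
\label{eq:bottom}
F^n_wS^{0,0}\simeq\Gamma_wS^{0,0},\qquad
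F^n_wC\tau\simeq\Gamma_wC\tau\qquad\text{for }n\leq0.
\end{equation}

\subsection{Totalizing in the cobordism direction}

\begin{lemma}
\label{lem:descent}
For every motivic spectrum $X$, the natural map
\[
F^n_wX\longrightarrow\Tot F^n_w(MGL^{\bullet+1}\wedge X)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Both sides are towers in $n$ with zero limit, so it is enough to compare
layers.  Use \eqref{eq:layers} and exchange the two totalizations.  It then
suffices to show that
\[
0\to\pi_{*,*}Z\to\pi_{*,*}(MGL\wedge Z)\to\pi_{*,*}(MGL^2\wedge Z)\to\cdots
\]
is exact for each $Z=H^{a+1}\wedge X$.  The Thom class and the $H$-module
structure on $Z$ give a unital action $MGL\wedge Z\to Z$.  Applying this
action to the last factor of $MGL$ contracts the complex.
\end{proof}

\subsection{Totalizing in the cohomology direction}

\begin{lemma}
\label{lem:MGL}
Let $b\geq0$.  There is a vector space $W$, concentrated in degrees $(s,f,w)$
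with $s=2w$, such that the maps
\[
E_2(MGL^{b+1}\wedge C\tau)\xleftarrow{\ j\ }E_2(MGL^{b+1})
\xrightarrow{\ \Real\ }E_2(MU^{b+1})
\]
are the maps $W\leftarrow W[\tau]\to W$ that set $\tau=0$ and $\tau=1$
respectively.
\end{lemma}

\begin{proof}
By (F2), $H_{*,*}(MGL^{b+1})=\M_2\otimes B$, where $B$ is the part in Chow
degree zero.  The part of $A$ in Chow degree zero is
$P=\F_2[\xi_1,\xi_2,\ldots]$, so the coaction takes $B$ into $P\otimes B$.
Realization identifies $P$ with the squares in $A_{\cl}$, and it identifies
the $P$-comodule $B$ with $(H_*MU)^{\otimes(b+1)}$.  The tensor product of a
cofree comodule with any comodule is cofree.  Hence (F4) gives
$B\cong P\otimes V$, with $V$ in Chow degree zero.

The quotient $\Lambda=A/(\xi_1,\xi_2,\ldots)$ is the exterior algebra over
$\M_2$ on the primitive elements $\tau_i$.  The Hopf algebra $A$ is cofree
over $\Lambda$, and $A\mathbin{\square}_\Lambda\M_2=\M_2\otimes P$.  Change of
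rings gives
\[
E_2(MGL^{b+1})\cong\Ext_\Lambda(\M_2,\M_2)\otimes V
=\M_2[q_0,q_1,\ldots]\otimes V,
\]
where $q_i=[\tau_i]$ has degree $(2^{i+1}-2,1,2^i-1)$.  Let
$W=\F_2[q_0,q_1,\ldots]\otimes V$.

The cobar complexes for $MGL^{b+1}\wedge C\tau$ and $MU^{b+1}$ are obtained
from the one for $MGL^{b+1}$ by setting $\tau=0$ and $\tau=1$.  The same
change of rings applies after either substitution, and it is natural for both.
\end{proof}

Let $\Omega^b_w=\pi_{2w}(MU^{b+1})$, and let $\Fil^n\Omega^b_w$ be the
subgroup of elements of Adams filtration at least $n$.  Then $\Omega^\bullet_*$
is the cobar construction for $MU$.  It is a cosimplicial filtered ring.

\begin{prop}
\label{prop:discrete}
For $b\geq0$, there are equivalences
\[
F^n_w(MGL^{b+1})\simeq\big(F^n_w(MU^{b+1})\big)_{\geq0},\qquad
F^n_w(MGL^{b+1}\wedge C\tau)\simeq\Fil^n\Omega^b_w,
\]
natural in $n$ and in the cosimplicial variable $b$.  Under these
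equivalences, $j$ is the truncation map to $\pi_0$.
\end{prop}

\begin{proof}
Let $X$ be any of the three spectra in Lemma \ref{lem:MGL}.  By \eqref{eq:E2},
each $G^m_wX$ has homotopy only in even degrees.  So the same holds for each
$F^n_wX/F^m_wX$, and the transition maps in $m$ are surjective on homotopy.
Since $F^n_wX=\lim_mF^n_wX/F^m_wX$, we conclude that the maps
$\pi_cF^m_wX\to\pi_cF^n_wX$ are injective for $m\geq n$.  Their images form a
complete Hausdorff filtration with quotients $\pi_cG^m_wX$.  Vanishing and
isomorphism in a fixed degree $c$ can therefore be checked on $E_2$-pages.

In weight $w$ and stem $2w+c$, the group $W[\tau]$ vanishes unless $c$ is even
and non-negative.  In that case it is $\tau^{c/2}$ times the part of $W$ in
stem $2w+c$.  Lemma \ref{lem:MGL} now shows that:
\begin{enumerate}
\item $F^n_w(MGL^{b+1})$ is connective, and realization is an isomorphism on
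$\pi_c$ for $c\geq0$.
\item $F^n_w(MGL^{b+1}\wedge C\tau)$ is discrete, and $j$ is an isomorphism on
$\pi_0$.
\end{enumerate}
Finally, $F^m_w(MU^{b+1})=\Sigma^{-2w}MU^{b+1}$ for $m\leq-2w$.  So
$\pi_0F^n_w(MU^{b+1})$ injects into $\Omega^b_w$, and its image is
$\Fil^n\Omega^b_w$.  All of these identifications are induced by $j$, by
realization, and by the tower maps.  Hence they are natural in $n$ and $b$.
\end{proof}

The splitting $B\cong P\otimes V$ need not be natural in $b$.  It was used
only to check that certain natural maps are isomorphisms.

\subsection{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:descent} and Proposition \ref{prop:discrete} give an
equivalence of towers
\begin{equation}
\label{eq:main}
F^n_wC\tau\;\simeq\;\Tot F^n_w(MGL^{\bullet+1}\wedge C\tau)
\;\simeq\;\Tot\Fil^n\Omega^\bullet_w.
\end{equation}
The left tower gives the motivic Adams spectral sequence for $C\tau$.  The
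right tower gives the spectral sequence of the filtered cochain complex
$\Omega^\bullet_w$.  By Lemma \ref{lem:BP}, this is the algebraic Novikov
spectral sequence.

Take $\pi_{s-2w}$ in \eqref{eq:main}.  For $n=0$, using \eqref{eq:bottom}, we
get
\[
\pi_{s,w}(C\tau)\cong H^{2w-s}(\Omega^\bullet_w).
\]
This defines $\Phi$.  On layers, using \eqref{eq:E2}, we get
\[
E_2^{s,f,w}(C\tau)\cong H^{2w-s}(\Gr^{s+f-2w}\Omega^\bullet_w).
\]
This proves (1) and (2).

For (3), recall that a pairing of cosimplicial abelian groups induces the cup
product on the homotopy of their totalizations.  The groups
\[
\pi_{*,*}(H^{a+1}\wedge MGL^{b+1}\wedge C\tau)
=\pi_{*,*}(H^{a+1}\wedge MGL^{b+1})/\tau
\]
form a bicosimplicial ring, coaugmented by the terms with $b=-1$.  By
\eqref{eq:layers}, this gives products on the spectra
$G^*_*(MGL^{b+1}\wedge C\tau)$, natural in $b\geq-1$.  For $b=-1$, they induce
the product on $E_2(C\tau)$.  For $b\geq0$, the spectra are discrete, and the
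product is that of
\[
E_2(MGL^{b+1})/\tau\cong E_2(MU^{b+1})=\Gr^*\Omega^b_*.
\]
Totalizing in $b$ shows that the isomorphism of $E_2$-pages preserves
products.

Likewise, the commutative multiplications on $H$ and $MGL$ give pairings
\[
F^0_v(MGL^{b+1})\wedge F^0_w(MGL^{b+1}\wedge C\tau)
\longrightarrow F^0_{v+w}(MGL^{b+1}\wedge C\tau),
\]
natural in $b\geq-1$.  For $b=-1$, they induce the action of
$\pi_{*,*}(S^{0,0})$ on $\pi_{*,*}(C\tau)$.  For $b\geq0$, the source is
connective and the target is discrete, so the pairing is determined by its
effect on $\pi_0$.  By Proposition \ref{prop:discrete}, it is $j\wedge1$
followed by the multiplication of $\Omega^b_*$.  Totalizing in $b$ gives
$\Phi(\alpha y)=\Phi(j\alpha)\Phi(y)$. \qed

\section{The Adams--Novikov spectral sequence}
\label{sctn:ANSS}

By the $\tau$-Bockstein spectral sequence, we mean the spectral sequence of
the tower
\[
\cdots\xrightarrow{\ \tau\ }\map(S^{0,w+1},S^{0,0})
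\xrightarrow{\ \tau\ }\map(S^{0,w},S^{0,0})\xrightarrow{\ \tau\ }\cdots,
\]
whose layers are the spectra $\map(S^{0,w},C\tau)$.

\begin{proof}[Proof of Theorem \ref{thm:Bockstein}]
The group $\pi_cF^0_w(MU^{b+1})$ is the subgroup of $\pi_{2w+c}(MU^{b+1})$ of
Adams filtration at least $-c$.  For $c\geq0$, this is the whole group.  So
Proposition \ref{prop:discrete} says that realization identifies
$\Sigma^{2w}F^0_w(MGL^{b+1})$ with $(MU^{b+1})_{\geq2w}$.
Lemma \ref{lem:descent} and \eqref{eq:bottom} then give
\begin{equation}
\label{eq:sphere}
\map(S^{0,w},S^{0,0})\simeq\Tot\big((MU^{\bullet+1})_{\geq2w}\big).
\end{equation}

Since $\Real\tau=1$, multiplication by $\tau$ corresponds to a map
$(MU^{\bullet+1})_{\geq2w+2}\to(MU^{\bullet+1})_{\geq2w}$ over
$MU^{\bullet+1}$.  By the universal property of connective covers, this is the
map in the Whitehead tower.  The induced identification of layers is $\Phi$,
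by the last sentence of Proposition \ref{prop:discrete}.

Now apply Lemma \ref{lem:decalage} to $MU^{\bullet+1}$, whose Bousfield--Kan
spectral sequence is the Adams--Novikov spectral sequence.  The odd layers of
its Whitehead tower vanish.  A Bockstein $d_r$ crosses $2r$ stages of that
tower, so it is an Adams--Novikov $d_{2r+1}$.
\end{proof}

\section{Differentials for the sphere}
\label{sctn:diff}

By Theorem \ref{thm:main}, the map $j$ induces a map from the motivic Adams
spectral sequence for the sphere to the algebraic Novikov spectral sequence.
In the lowest Chow degrees it loses no information.

\begin{prop}
\label{prop:Chow0}
The map $E_2(S^{0,0})\to E_2(C\tau)$ is an isomorphism in Chow degrees $0$ and
$1$.  On classes of Chow degree $0$, the Adams $d_2$ for the sphere is the
connecting homomorphism of the sequence of $BP_*BP$-comodules
\[
0\to I/I^2\to BP_*/I^2\to BP_*/I\to0.
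\]
\end{prop}

\begin{proof}
The cobar differential for $A$ preserves Chow degree, and multiples of $\tau$
have Chow degree at least $2$.  This proves the first claim.  The Adams $d_2$
raises Chow degree by $1$, so the second claim follows from
Theorem \ref{thm:main}(2).
\end{proof}

\begin{ex}
The following calculation goes back to Novikov.  For $k\geq1$, the class $h_k$
has Chow degree $0$.  It corresponds to $[t_1^{2^{k-1}}]$, which is the only
nonzero class in its degree.  The element $t_1$ is primitive, and for
$0<i<2^k$ the coefficient $\binom{2^k}{i}$ is divisible by $4$ unless
$i=2^{k-1}$.  Hence
\[
d[t_1^{2^k}]\equiv2\,[t_1^{2^{k-1}}\,|\,t_1^{2^{k-1}}]\pmod{I^2}.
\]
The class of $2$ in $I/I^2$ corresponds to $h_0$.  Therefore
$d_2(h_{k+1})=h_0h_k^2$ for the motivic sphere.
\end{ex}

\begin{remark}
\label{rem:remaining}
To obtain the $E_\infty$-page through the 59-stem, one still needs steps (A)
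and (C) of Section \ref{subsctn:program}.  Step (A) is a finite algebraic
computation.  Step (C) requires inspecting its output in each degree.  It also
requires further arguments, since $j$ annihilates multiples of $\tau$.  For
example, naturality along $j$ does not detect the differentials
$d_3(r)=\tau h_1d_0^2$ and $d_5(\tau Ph_5e_0)=\tau d_0z$ of \cite{Isa}.  For
these steps we have no improvement on \cite{Isa} and \cite{IWX}.
\end{remark}

\section{Cosimplicial lemmas}
\label{sctn:lemmas}

Both lemmas in this section are standard, and neither involves motivic
homotopy theory.  We include proofs for completeness.

Let $Y$ be a cosimplicial spectrum.  Let $T^fY$ be the fiber of
$\Tot Y\to\Tot_{f-1}Y$, where $\Tot_f=0$ for $f<0$.  Let $L^fY=T^fY/T^{f+1}Y$.
The exact couple of the tower $T^*Y$ defines the Bousfield--Kan spectral
sequence, and $\pi_cL^fY$ is the group of normalized $f$-cochains of
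$\pi_{c+f}Y$.  This gives two estimates.
\begin{enumerate}
\item[(a)] If $Y$ has homotopy only in degrees $\geq n$, then $L^fY$ and
$\Tot_fY$ have homotopy only in degrees $\geq n-f$.
\item[(b)] If $Y$ has homotopy only in degrees $\leq n$, then
$T^fY=\lim_mT^fY/T^mY$ has homotopy only in degrees $\leq n-f$.
\end{enumerate}

\begin{lemma}[D\'ecalage]
\label{lem:decalage}
The exact couple of the tower $\Tot(Y_{\geq*})$ is naturally isomorphic to the
derived couple of the tower $T^*Y$.  In particular,
\[
\pi_c\Tot(Y_{\geq c+f})\cong\im(\pi_cT^fY\to\pi_cT^{f-1}Y),
\]
compatibly with the maps to $\pi_c\Tot Y$.
\end{lemma}

\begin{proof}
Put $n=c+f$ and $Z=Y_{\geq n}$.  Apply (a) to $Z$ and (b) to $Y_{\leq n-1}$ to
obtain
\[
\pi_cT^fY\xleftarrow{\ \cong\ }\pi_cT^fZ\twoheadrightarrow\pi_cT^{f-1}Z
\hookrightarrow\pi_cT^{f-1}Y,
\qquad
\pi_cT^{f-1}Z\xrightarrow{\ \cong\ }\pi_c\Tot Z.
\]
This gives the displayed isomorphism.

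Next put $Z'=Y_{\geq n+1}$ and $K=Z/Z'$.  Then $\pi_cT^fK$ is the group of
normalized $f$-cocycles of $\pi_nY$.  Its quotient
$\pi_c\Tot K=H^f(\pi_nY)$ is the Bousfield--Kan $E_2$-term.  By naturality,
these identifications respect the tower maps and the projections to the
layers.

It remains to compare boundary maps.  Let $Q=T^fZ/T^{f+1}Z'$.  The fiber of
$Q\to T^fK$ is $L^fZ'$.  By (a), any cocycle $z$ in $\pi_cT^fK$ therefore
lifts to $\pi_cQ$.  The lift maps to the cochain $z$ in $\pi_cL^fY$.  So its
boundary in $\pi_{c-1}T^{f+1}Z'$ maps both to the boundary of $z$ in
$\pi_{c-1}\Tot Z'$ and to the boundary of $z$ in $\pi_{c-1}T^{f+1}Y$.  These
two elements correspond under the isomorphism of the first paragraph, with
$(c,f)$ replaced by $(c-1,f+2)$.
\end{proof}

\begin{lemma}
\label{lem:BP}
The ring map $\pi_*(MU^{\bullet+1})\to\pi_*(BP^{\bullet+1})$ is a filtered
cochain homotopy equivalence, where the source has the Adams filtration and
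the target has the $I$-adic filtration.
\end{lemma}

\begin{proof}
Let $g_0,g_1\colon R\to R'$ be maps of homotopy commutative ring spectra.  To
each order-preserving map $\epsilon\colon[b]\to[1]$, assign
\[
g_{\epsilon(0)}\wedge\cdots\wedge g_{\epsilon(b)}\colon
R^{b+1}\to(R')^{b+1}.
\]
In the homotopy category, these maps form a cosimplicial homotopy between the
maps induced by $g_0$ and $g_1$.  The resulting cochain homotopy on $\pi_*$ is
induced by maps of spectra, so it preserves Adams filtration.  Apply this to
compare each of $MU\to BP\to MU$ and $BP\to MU\to BP$ with the identity.  By
(F4), the Adams filtration on the $BP$ side is the $I$-adic filtration.
\end{proof}

\end{document}
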